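\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\newpar}[1]{\par\medskip\noindent{\bf\boldmath #1}\par\nopagebreak\smallskip\noindent\ignorespaces}
\def\CC{\mathbb{C}} \def\RR{\mathbb{R}} \def\ZZ{\mathbb{Z}} \def\QQ{\mathbb{Q}}
\def\Gm{\Gamma} \def\Om{\Omega} \def\gm{\gamma}
\def\Ac{{\cal A}} \def\Hc{{\cal H}}
\def\Xh{\hat{X}} \def\Xt{\tilde{X}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\str}{str}
\def\est{e_{\rm st}}

\begin{document}

\begin{center}
{\LARGE\bf Holography, Higgs Branches and Anomalies\\[2mm]
of Singularities on Orbifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Type IIB string theory is considered on a canonical threefold singularity
$X=\{W=0\}/\Gm$. Here $W$ is a quasi-homogeneous polynomial with an isolated
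critical point and $\Gm$ is a finite unimodular symmetry group, not
necessarily Abelian. The non-critical string proposed by Pelc as the
holographic dual is known to describe the Coulomb branch of the resulting 4D
$N=2$ SCFT. It is shown that it also gives the dimension of the Higgs branch
and the anomaly $c-a$. Two identities are proved for all $(W,\Gm)$. The first
counts the K\"ahler moduli of $X$ in terms of winding operators. The second
expresses the stringy Euler number of $X$ as a trace over Ramond ground
states. For $\Gm=1$ they prove an anomaly matching relation that Closset,
Sch\"afer-Nameki and Wang checked in examples. For $\Gm\neq1$ they extend this
relation and lead to closed formulas for $a$ and $c$. The results are compared
with $SU$ and $USp$ SQCD and with the $E_n$ theories.
\end{abstract}

\tableofcontents

\section{Introduction}

A singularity of a Calabi-Yau threefold can be deformed or resolved. In type
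IIB string theory these two operations lead, respectively, to the Coulomb
branch and to the Higgs branch of a 4D $N=2$ superconformal field theory
(SCFT) localized at the singularity. For a hypersurface $W=0$, a holographic
dual of the localized dynamics was proposed in \cite{GKP}. Pelc \cite{Pelc}
extended the proposal to a hypersurface in an orbifold $\CC^4/\Gm$, with the
dual background
\begin{equation}\label{vac}
\RR^{3,1}\times\RR_\phi\times U(1)_Y\times LG_W/\Gm\ .
\end{equation}
He matched the (c,c) ring of the Landau-Ginzburg (LG) orbifold with Coulomb
moduli, masses and couplings, and applied this to the fixed points of
$SU(N_c)$ SQCD. The Higgs moduli were not found on the worldsheet, and other
gauge groups were left open.

Much more is now known for $\Gm=1$. The central charges $a,c$ are given in
terms of the (c,c) ring by a formula of Xie and Yau \cite{XY}, based on
\cite{ST}. The exceptional divisors of the resolution can be counted from the
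Newton polyhedron of $W$ \cite{Caibar}, and Higgs branches were studied from
this point of view in \cite{CSW0,CSW1,WYY}. In particular, Closset,
Sch\"afer-Nameki and Wang observed that 't~Hooft anomaly matching requires
\begin{equation}\label{CSW}
24(c-a)=d_H-\tfrac12 b_3+24(c-a)_{\rm IR}\ .
\end{equation}
Here $d_H$ is the number of K\"ahler moduli, $b_3$ is the number of 3-cycles in
the resolution, and the last term comes from singular points that cannot be
resolved. The left side is computed from deformations and the right side from
resolutions. They checked (\ref{CSW}) in many examples and asked for a proof
(\cite{CSW0}, eq.~(2.19)). To our knowledge, none has been given.

In the present work we treat every pair $(W,\Gm)$ and obtain the following.
\begin{itemize}
\item The background (\ref{vac}) has marginal winding operators with the
quantum numbers of Higgs moduli. We prove that their number is $d_H$, up to an
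explicit term that vanishes unless an element of $\Gm$ fixes exactly a line
(eq.~(\ref{resI})).
\item We prove a formula for the stringy Euler number of the singularity in
terms of the $U(1)$ charges in $LG_W/\Gm$ (eq.~(\ref{resII})).
\item From these we prove (\ref{CSW}) and its extension to orbifolds
(eq.~(\ref{resIII})). Residual singular points and curves of singularities are
allowed. This yields $a$ and $c$ for all $\Gm$ (eq.~(\ref{ac})).
\end{itemize}
Equations (\ref{resI}), (\ref{resII}) and (\ref{resIII}) are mathematical
identities, and their proofs do not assume the duality. Their reading as
statements about the SCFT, including (\ref{ac}), uses the dictionary stated in
subsection \ref{s-res}.

Several ideas in the proofs are borrowed. Divisors are associated with group
elements as in Ito and Reid \cite{IR}. The level-crossing count in section
\ref{s-higgs} adapts the method of Chiodo and Ruan \cite{CR} for compact
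Calabi-Yau hypersurfaces. We use Batyrev's McKay correspondence \cite{Bat} and
the variance formula of Hertling and Dimca, in the Abelian orbifold form proved
by Ebeling and Takahashi \cite{ET}. For $\Gm=1$, the variance and the Bernoulli
sum of section \ref{s-anom} also appear in the recent computation of the
asymptotics of the BCOV invariant by Eriksson and Freixas i Montplet \cite{EF}.
Twisted sectors of non-compact Gepner models were studied in \cite{ES,ABT}.

The work is organized as follows. Section \ref{s-pair} collects the worldsheet
and geometric data. The Higgs branch is treated in section \ref{s-higgs} and
the anomaly in section \ref{s-anom}. Specific theories are discussed in section
\ref{s-ex}, and section \ref{s-sum} is a summary.

\section{The Holographic Pair}\label{s-pair}

Let $W(z_1,\ldots,z_4)$ have weight 1 when $z_i$ has weight $r_i>0$, and let
$dW$ vanish exactly at $z=0$. The holomorphic form $\Om=d^4z/dW$ on
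$\Xh=\{W=0\}$ has weight
\begin{equation}
r_\Om=\sum_i r_i-1\ ,
\end{equation}
and we assume $r_\Om>0$. Let $\Gm\subset SU(4)$ be a finite group that
preserves $W$ and commutes with the scaling. The singularity is $X=\Xh/\Gm$.
Its basic deformation is $F/\Gm$, where $F=\{W=1\}$ is the Milnor fiber.

We denote by $d$ the least common denominator of the $r_i$, so that $\CC^*$
acts by $t\cdot z=(t^{dr_i}z_i)$. For real $s$ we put
$J^s={\rm diag}(e^{2\pi i s r_i})$. If a matrix $\gm$ has eigenvalues
$e^{2\pi i\theta_i}$ with $0\le\theta_i<1$, then $\age\gm=\sum\theta_i$, and
$N_\gm$ is the number of $\theta_i$ that vanish. The centralizer of $g$ in
$\Gm$ is $C(g)$. The number of conjugacy classes of a group $G$ is $\kappa(G)$,
and $\kappa_N$ is the number of classes of $\Gm$ with $N_g=N$.

\subsection{The Worldsheet Ground States}

The LG factor has $\hat c=2-2r_\Om$, and the slope of the dilaton is fixed by
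$Q^2=2r_\Om$. Consider a sector twisted by $\gm=gJ^{-s}$, with $g\in\Gm$ and
$s\in\ZZ$. The restriction $W_\gm$ of $W$ to the fixed subspace of $\gm$ has an
isolated critical point. The RR ground states form the space $\Hc_\gm$ of
polynomial top forms on this subspace, modulo multiples of $dW_\gm$. For
$N_\gm=0$ there is one state, of weight zero. A form of weight $\alpha$ has
left and right charges
\begin{equation}\label{charges}
x=\alpha+\age\gm-2\ ,\qquad \tilde x=\alpha+\age\gm^{-1}-2\ .
\end{equation}
The orbifold keeps one $g$ from each conjugacy class, and the $C(g)$-invariant
forms in its sector \cite{IV,Mukai}. There is no discrete torsion.

The ground states of $LG_W/\Gm$ itself are those with $s=0$. For a sum over
them we write
\[
\str f(x)=\sum_{\rm states}(-1)^{N_g}f(x)\ .
\]
Since $\det g=1$, there are four kinds of sectors.
\begin{itemize}
\item $N_g=4$. Here $x=\tilde x=\alpha-2$ and $|x|\le1-r_\Om$.
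\item $N_g=2$. Here $\age g=1$ and $x=\tilde x=\alpha-1$, with $0<\alpha<2$.
\item $N_g=1$. The classes come in pairs $g,g^{-1}$, of ages 1 and 2. Each
invariant form has $0<\alpha<1$ and gives two fermionic states, with
$x=\alpha-1$ and $x=\alpha$.
\item $N_g=0$. We show in subsection \ref{s-div} that $\age g=2$, so
$x=\tilde x=0$.
\end{itemize}
In all cases $|x|<1$.

\newpar{The Coulomb Branch}
A bosonic ground state defines a deformation parameter of dimension
$D=1-x/r_\Om$ \cite{Pelc}. The bosonic spectrum is symmetric under $x\to-x$.
Let $\rho$ be the number of bosonic states with $x<0$. These are the Coulomb
moduli, with dimensions $D_1,\ldots,D_\rho$. Let $m_1$ be the number of states
with $x=0$. There are then $n_+=2\rho+m_1$ bosonic states. If $n_-$ is the
number of fermionic states, the list above gives
\begin{equation}\label{traces}
\str 1=n_+-n_-\ ,\qquad
\str|x|=2r_\Om\sum_{j=1}^\rho(D_j-1)-\tfrac12 n_-\ .
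\end{equation}

An element with $N_g=1$ fixes finitely many points of $F$. The number of their
$C(g)$-orbits exceeds the number of invariant forms by one. If $\age g=1$, each
orbit gives a compact divisor in the resolution of $F/\Gm$ \cite{IR}. The
number of these divisors is therefore
\begin{equation}\label{h}
h=\tfrac12(\kappa_1+n_-)\ .
\end{equation}
They give $h$ neutral hypermultiplets on the Coulomb branch.

\subsection{The Resolved Geometry}\label{s-res}

The variety $X$ is Gorenstein and canonical. It has a $\CC^*$-equivariant
projective crepant modification $\Xt\to X$ which is $\QQ$-factorial and
terminal. The exceptional divisors of $\Xt$ are all the crepant divisors over
$X$, and its singular points $p$ are isolated hypersurface singularities
\cite{KM}. Let $f_p$ be the rank of the local analytic class group at $p$. It
vanishes when $p$ has no small partial resolution even locally. We define
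\begin{equation}\label{dH}
d_H=b_2(\Xt)-\kappa_2\ ,\qquad
n_V=\tfrac12\Big(b_3(\Xt)+\sum_p f_p\Big)\ .
\end{equation}

\newpar{The Dictionary}
To translate geometry into field theory we use three inputs.
\begin{enumerate}
\item A generic point of the Higgs branch has $d_H$ hypermultiplets, $n_V$
Abelian vector multiplets, and one residual SCFT for each point $p$.
\item The central charges of the residual SCFTs are given by the $\Gm=1$
formula of \cite{XY}.
\item The sum rule $4(2a-c)=\sum_j(2D_j-1)$ of \cite{ST} holds.
\end{enumerate}
For $\Gm=1$ and $f_p=0$, the first input is the dictionary of \cite{CSW0}. The
term $f_p$ restores the 3-cycles that are collapsed at $p$ but have duals in
$\Xt$. The subtraction of $\kappa_2$ has the following reason. An element with
$N_g=2$ fixes a connected non-compact curve in $F$. The blow-up mode of this
curve exists at a generic point of the Coulomb branch and extends to infinity.
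It is a six-dimensional field and is frozen in 4D, like the fields on the KK
monopoles in \cite{Pelc}.

\section{The Higgs Branch}\label{s-higgs}

\subsection{Winding Operators}

The GSO projection in (\ref{vac}) includes an orbifold whose generator acts as
$J$ on the LG fields and translates $Y$ by $2\pi Q$. In its $n$-th twisted
sector, the LG fields are twisted by $gJ^{-n}$ and $Y$ has winding number $n$.

Take a RR ground state in the sector $gJ^{-s}$ and put $n=s+1$. Spectral flow
in opposite directions on the left and on the right turns it into a (c,a)
primary $V$ in the sector $gJ^{-n}$, with charges
$(x+\hat c/2,\ \tilde x-\hat c/2)$ \cite{IV}. Dress it with the (c,a)
exponential of winding number $n$:
\begin{equation}\label{wind}
\hat V=e^{-\frac{nQ}{2}(\phi+iY_L-iY_R)}\,V\ .
\end{equation}
The exponential has charges $(nr_\Om,-nr_\Om)$. Hence $\hat V$ has charges
$(1,-1)$, and defines a marginal operator, precisely when
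\begin{equation}\label{shell}
x=-s\,r_\Om\ ,\qquad \tilde x=s\,r_\Om\ .
\end{equation}
For $n\ge1$, let $m_n$ be the number of invariant ground states that satisfy
(\ref{shell}), summed over the classes of $g$. For $n=1$ this agrees with the
earlier definition.

The coefficient of (\ref{wind}) has $R_+=0$ and $R_-=2n$, in the notation of
\cite{Pelc}. These are the charges of the vev of a Higgs branch operator of
$SU(2)_R$ spin $n$. For $n\ge2$ the exponent of $\phi$ is below $-Q/2$, so the
coefficient is a modulus. The value $n=1$ is the borderline case, shared with
the masses. These operators belong to the undeformed background. There is thus
no conflict with the remark in \cite{Pelc} that the Higgs branch is lifted once
the Liouville interaction is turned on.

Condition (\ref{shell}) can be made explicit. Since
$\age(gJ^{-s})\equiv-sr_\Om$ mod 1, it forces $\alpha$ to be an integer. Adding
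the two equations gives $N_\gm=2\alpha$. For $s\ge1$ the only possibilities are
\begin{equation}\label{types}
\begin{array}{ll}
N_\gm=0\ , & \age\gm+sr_\Om=2\ ;\\[1mm]
N_\gm=2\ ,\ \alpha=1\ ,\quad & \age\gm+sr_\Om=1\ .
\end{array}
\end{equation}
When $N_\gm=2$, a form $\omega$ of weight 1 is determined by the residues of
$\omega/dW_\gm$ at the punctures of the curve $W_\gm=1$. The punctures
correspond to the branches of $W_\gm=0$, and the only constraint is that the
residues sum to zero. Therefore
\begin{equation}\label{branch}
\dim\big(\Hc_\gm\big)^{C(g)}_{\alpha=1}
=\#\{C(g)\hbox{-orbits of branches of }W_\gm=0\}-1\ .
\end{equation}

Our first result is that, for every $(W,\Gm)$,
\begin{equation}\label{resI}
\boxed{\ d_H=\sum_{n\ge1}m_n+\tfrac12\kappa_1\ }
\end{equation}
The sum is finite, since (\ref{types}) requires $sr_\Om<2$. The proof occupies
the next subsection.

\subsection{Counting the Divisors}\label{s-div}

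\newpar{The Weighted Blow-Up}
Blow up the origin of $X$ using the $\CC^*$ action. Let $y\in\Xh\setminus0$,
and let $G_y$ be its finite stabilizer in $\Gm\times\CC^*$. Choose a
$G_y$-invariant slice through $y$, transverse to the $\CC^*$ orbit, with
coordinates $y_1,y_2$. The blow-up is locally the quotient by $G_y$ of a smooth
chart with coordinates $(t,y_1,y_2)$, which maps to $\Xh$ by scaling the slice
by $t$. The group $G_y$ acts faithfully on the chart and, up to a unit,
\begin{equation}\label{chart}
\Om=t^{\,dr_\Om-1}\,dt\wedge dy_1\wedge dy_2\ .
\end{equation}

An element of $G_y$ is a pair $(g,s)$, with $s$ real and $0<s\le d$. It acts on
$\Xh$ as $gJ^{-s}$ and multiplies $t$ by $e^{2\pi is/d}$. Let
$\theta'_1,\theta'_2\in[0,1)$ be its phases on the slice. Its remaining two
phases in $\CC^4$ are 0, along the orbit, and the fractional part $\{-s\}$,
normal to $\Xh$. Hence the function
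\begin{equation}\label{ell}
\ell_g(s)=\age(gJ^{-s})+s\,r_\Om-\{-s\}
\end{equation}
equals $sr_\Om+\theta'_1+\theta'_2$ whenever $gJ^{-s}$ has a fixed point in
$\Xh\setminus0$.

Now regard (\ref{ell}) as a function of all real $s>0$. Its slope is
$-\sum r_i+r_\Om+1=0$, so it is a left-continuous step function. Directly from
the definition,
\begin{equation}\label{jumps}
\ell_g(0^+)=\age g+N_g-1\ ,\qquad
\ell_g(s^+)-\ell_g(s)=
\begin{cases}N_{gJ^{-s}}&s\notin\ZZ\\ N_{gJ^{-s}}-1&s\in\ZZ\ .\end{cases}
\end{equation}
In particular it takes integer values. It tends to infinity, because
$\ell_g(s+d)=\ell_g(s)+dr_\Om$.

For $s\notin\ZZ$, $W$ vanishes identically on the fixed subspace of $gJ^{-s}$.
For $s\in\ZZ$, it has a zero there other than the origin if and only if
$N_{gJ^{-s}}\ge2$. So the jump at $s$ is positive exactly when $gJ^{-s}$ has
fixed points in $\Xh\setminus0$. At such $s$ we have $\ell_g(s)\ge sr_\Om>0$.
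Between positive jumps the function does not increase. It follows that
\begin{equation}\label{pos}
\ell_g(s)\ge1\qquad\hbox{for all }s>0\ .
\end{equation}
For $N_g=0$ and $s\to0^+$ this gives $\age g\ge2$. The same holds for $g^{-1}$,
and the two ages add up to 4. Thus $\age g=2$, as claimed above.

\newpar{Divisors and Group Elements}
For a divisor $E$ on a resolution of $X$, let $\delta(E)=1+{\rm ord}_E\,\Om$.
The divisor is crepant when $\delta=1$. We regard $\delta$ as a homogeneous
function of degree one on valuations. It is unchanged when a valuation is
extended to a finite cover. For a divisorial valuation $v$ centered in the
chart (\ref{chart}),
\begin{equation}\label{ineq}
\delta(v)\ge dr_\Om\,v(t)+v(y_1)+v(y_2)\ ,
\end{equation}
with equality if and only if $v$ is monomial in these coordinates (\cite{JM},
section 5).

We now argue as in \cite{IR}. Let $E$ lie over the origin, and extend
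${\rm ord}_E$ to a valuation $v$ on a chart. The inertia group of $v$ is cyclic.
It has a distinguished generator $(g,s)$, which multiplies the leading term of
each function $f$ by $e^{2\pi iv(f)}$. In coordinates that diagonalize it,
$v(t)\equiv s/d$ and $v(y_k)\equiv\theta'_k$ mod 1. Also $v(t)>0$ and
$v(y_k)\ge0$. Then (\ref{ineq}) gives $\delta(E)\ge\ell_g(s)\ge1$. If $E$ is
crepant, then $\ell_g(s)=1$ and $v$ is the monomial valuation with weights
$(s/d,\theta'_1,\theta'_2)$.

Conversely, this monomial valuation depends only on $(g,s)$ and on a component
of its fixed locus. It takes integer values on invariant functions and has
$\delta=\ell_g(s)$. If $\ell_g(s)=1$, it cannot be a proper multiple of some
${\rm ord}_E$. It is therefore ${\rm ord}_E$ for a crepant $E$. Up to
conjugation, $E$ determines $(g,s)$ as the generator of inertia, and the
component as the center.

We conclude that the compact crepant divisors correspond one-to-one to triples
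consisting of a class of $g$, a number $s$ with $\ell_g(s)=1$, and a
$C(g)$-orbit of components of the fixed locus of $gJ^{-s}$ in $\Xh\setminus0$.
The restriction $s\le d$ is automatic, by (\ref{pos}).

\newpar{Level Crossing}
For fixed $g$, the values of $s$ in these triples are the points where $\ell_g$
leaves the level 1. The function never goes below 1 and eventually stays above
it. So the number of departures from level 1 equals the number of arrivals,
plus one if $\ell_g(0^+)=1$. There are three contributions to the count.
\begin{itemize}
\item By (\ref{jumps}), an arrival occurs exactly at an integer $s\ge1$ with
$N_{gJ^{-s}}=0$ and $\ell_g(s)=2$. These are the states in the first line of
(\ref{types}).
\item At a departure with $s\notin\ZZ$, the fixed locus is a linear space. For
$s\in\ZZ$ and $N_{gJ^{-s}}\ge3$, it is a hypersurface of dimension at least two
with an isolated singularity. In both cases it is irreducible. For $s\in\ZZ$
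and $N_{gJ^{-s}}=2$, the number of extra orbits of components is
(\ref{branch}). These are the states in the second line of (\ref{types}).
\item The equality $\ell_g(0^+)=1$ holds for the $\kappa_0$ classes with
$N_g=0$, and for the $\frac12\kappa_1$ classes with $N_g=1$ and $\age g=1$.
\end{itemize}
The number of compact crepant divisors is therefore
\begin{equation}\label{nc}
n_c=\sum_{n\ge2}m_n+\kappa_0+\tfrac12\kappa_1\ .
\end{equation}

\newpar{The Betti Numbers}
Write $m_1=m^{(4)}+m^{(2)}+\kappa_0$, according to the value of $N_g$. The
non-compact crepant divisors lie over the curves of quotient singularities in
$X\setminus0$. By \cite{IR}, there is one for each class with $N_g=2$ and each
$C(g)$-orbit of branches of $W_g=0$. By (\ref{branch}) their number is
$\kappa_2+m^{(2)}$.

The rational class group of $\Xh$, algebraic or analytic, is
$H^2(\Xh\setminus0;\QQ)$ \cite{Flenner}. This is dual to the $J$-invariant part
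of $H^3(F)$, which consists of the untwisted states with $x=0$. Taking
$\Gm$-invariants shows that the class group of $X$ has rank $m^{(4)}$.

Since $X$ has rational singularities, $H^i(\Xt,{\cal O})=0$ for $i>0$. So
$b_1(\Xt)=0$ and $b_2(\Xt)$ is the Picard number. By $\QQ$-factoriality, the
latter is $m^{(4)}$ plus the number of exceptional divisors. Moreover, $\Xt$
retracts onto the fiber over the origin, which has dimension at most two. Thus
\begin{equation}\label{betti}
b_2(\Xt)=n_c+m_1-\kappa_0+\kappa_2\ ,\qquad b_4(\Xt)=n_c\ ,\qquad
b_1=b_5=b_6=0\ .
\end{equation}
Equations (\ref{dH}), (\ref{nc}) and (\ref{betti}) give (\ref{resI}).

\section{The Anomaly}\label{s-anom}

\subsection{The Stringy Euler Number}

Take a resolution of $X$ whose exceptional divisors $E_k$ have simple normal
crossings. Let $E_I^\circ$ be the set of points that lie on exactly those $E_k$
with $k\in I$. Batyrev's stringy Euler number is
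\[
\est(X)=\sum_I e(E_I^\circ)\prod_{k\in I}\frac1{\delta(E_k)}\ .
\]
It does not depend on the resolution and is invariant under crepant
modifications \cite{Bat}. Our second result is that, for every $(W,\Gm)$,
\begin{equation}\label{resII}
\boxed{\ \est(X)=\kappa(\Gm)-\str1+\frac{2}{r_\Om}\,\str\big(1-3|x|\big)\ }
\end{equation}
The proof has three steps.

\newpar{A Sum over Commuting Pairs}
The number $\est$ is an integral of local contributions with respect to the
Euler characteristic. By the McKay correspondence for pairs (\cite{Bat},
section 7), a point with stabilizer $G_y$ on the divisor $t=0$ of the chart
(\ref{chart}) contributes $\kappa(G_y)/(dr_\Om)$. The set $X\setminus0$
contributes nothing, since $\CC^*$ acts on it without fixed points. Hence
$dr_\Om\,\est(X)=e_{\rm orb}(\Xh\setminus0)$, where for an invariant set $Z$
\[
e_{\rm orb}(Z)=\sum_{[g]}\ \sum_{0<s\le d}
e\Big(Z^{gJ^{-s}}\big/\,C(g)\times\CC^*\Big)\ .
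\]
This is additive in $Z$, so we compute it for $\CC^4\setminus0$ and subtract
its value for $\{W\ne0\}$.

For $Z=\CC^4\setminus0$, each term comes from a finite quotient of a weighted
projective space, and equals $N_{gJ^{-s}}$. The $i$-th eigendirection is fixed
for exactly $dr_i$ values of $s$. The sum is $\kappa(\Gm)\,d\sum r_i$.

For $Z=\{W\neq0\}$, each $\CC^*$ orbit meets $F$ in one orbit of
$\ZZ_d=\langle J\rangle$. One obtains the usual orbifold Euler number
$\frac1{d|\Gm|}\sum e(F^{\gm,\gm'})$, summed over commuting pairs in the direct
product $\Gm\times\ZZ_d$. The common fixed set $F^{\gm,\gm'}$ is again a Milnor
fiber. By \cite{MO},
\[
e(F^{\gm,\gm'})=1-\epsilon(\gm,\gm')\ ,\qquad
\epsilon(\gm,\gm')=\prod_{i\ {\rm fixed\ by}\ \gm,\gm'}\Big(1-\frac1{r_i}\Big)\ .
\]
The terms ``1'' add up to $d\,\kappa(\Gm)$. Subtracting, we find
\begin{equation}\label{step1}
\est(X)=\kappa(\Gm)+\frac1{r_\Om d^2}\sum_{s,s'\in\ZZ_d}P(s,s')\ ,\qquad
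P(s,s')=\frac1{|\Gm|}\sum_{gg'=g'g}\epsilon(gJ^s,g'J^{s'})\ .
\end{equation}
Up to normalization, the double sum is the Witten index of the LG orbifold by
$\Gm\times\ZZ_d$ \cite{IV}.

\newpar{Modular Invariance}
Let $\gm'$ commute with $g$ and have eigenvalues $\lambda_i$ on the coordinates
fixed by $g$. The derivatives of $W_g$ form a regular sequence, so
\begin{equation}\label{char}
\chi_{g,\gm'}(\xi)\equiv(-1)^{N_g}\,{\rm tr}_{\Hc_g}\big(\gm'\,\xi^{x}\big)
=\xi^{\age g-2}\prod_{i\ {\rm fixed\ by}\ g}
\frac{\xi-\lambda_i\xi^{r_i}}{1-\lambda_i\xi^{r_i}}\ .
\end{equation}
As $\xi\to1$ this tends to $\epsilon(g,\gm')$. Since $J$ acts on a ground state
as $e^{2\pi ix}$, averaging over $g'$ and summing over classes gives
\begin{equation}\label{P0}
P(0,s')=\str e^{2\pi is'x}\ .
\end{equation}

The number $\epsilon(\gm,\gm')$ depends only on the group generated by the
pair, so it is invariant under $SL(2,\ZZ)$. This group permutes the commuting
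pairs of $\Gm$, and acts transitively on the elements of a given order in
$\ZZ_d^2$. Therefore $P(s,s')$ depends only on $\gcd(s,s',d)$. By M\"obius
inversion there are numbers $\nu_q$, for $q|d$, such that
\[
P(s,s')=\sum_{q\,|\gcd(s,s',d)}q\,\nu_q\ ,\qquad\hbox{and hence}\qquad
\frac1{d^2}\sum_{s,s'}P(s,s')=\sum_q\frac{\nu_q}{q}\ .
\]

The Fourier transform of (\ref{P0}) now shows that the signed set of charges
$x$ mod 1 consists of $\nu_q$ copies of $\{0,\frac1q,\ldots,\frac{q-1}q\}$ for
each $q$. The Bernoulli polynomial $B_2(u)=u^2-u+\frac16$ satisfies
\[
\sum_{k=0}^{q-1}B_2\Big(\frac kq\Big)=\frac1{6q}\ ,\qquad
B_2(\{x\})=B_2(|x|)\quad\hbox{for }|x|<1\ .
\]
So $\sum_q\nu_q/q=6\str B_2(|x|)$, and (\ref{step1}) becomes
\begin{equation}\label{step2}
\est(X)=\kappa(\Gm)+\frac1{r_\Om}\str\big(1-6|x|+6x^2\big)\ .
\end{equation}

\newpar{The Second Moment}
It remains to show that
\begin{equation}\label{var}
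\str x^2=\frac{\hat c}{12}\,\str1\ .
\end{equation}
For a diagonal Abelian subgroup of $SL(4,\CC)$ preserving $W$, this is the main
theorem of \cite{ET}. The general case follows from it. For a commuting pair
put
\[
\sigma(g,g')=\Big[(\xi\partial_\xi)^2-\frac{\hat c}{12}\Big]
\chi_{g,g'}(\xi)\Big|_{\xi=1}\ .
\]
By (\ref{char}) this depends only on the two matrices, and not on the group
that contains them. Equation (\ref{var}) states that the sum of $\sigma$ over
all commuting pairs vanishes.

Any Abelian subgroup $B\subset\Gm$ can be diagonalized together with the
scaling, so the sum over $B\times B$ vanishes. By induction on $|B|$, the sum
over the pairs that generate exactly $B$ also vanishes. Every commuting pair
generates exactly one such $B$. This proves (\ref{var}).

Thus $6\str x^2=(1-r_\Om)\str1$. Substituting in (\ref{step2}) gives
(\ref{resII}).

\subsection{Anomaly Matching}

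Define the worldsheet quantity
\begin{equation}\label{A}
\begin{split}
\Ac(W,\Gm)&=h-\rho+\frac1{r_\Om}\str\big(1-3|x|\big)\\
&=h-\rho+\frac{n_++\frac12n_-}{r_\Om}-6\sum_j(D_j-1)\ ,
\end{split}
\end{equation}
where the second line uses (\ref{traces}). For $\Gm=1$ we have $h=n_-=0$, and
$n_+$ is the Milnor number. Then $\Ac$ is exactly the value of $24(c-a)$ given
in \cite{XY}.

Our third result is that every singular point $p$ of $\Xt$ is defined by a
quasi-homogeneous polynomial $W_p$, and that
\begin{equation}\label{resIII}
\boxed{\ \Ac(W,\Gm)=d_H-n_V+\sum_p\Ac(W_p,1)\ }
\end{equation}
For $\Gm=1$, with residual points that admit no further resolution ($f_p=0$),
this is (\ref{CSW}).

\newpar{The Residual Points}
Each $p$ is fixed by $\CC^*$, but the weights at $p$ need not be positive.
Choose an equivariant local embedding $\varphi(u_1,\ldots,u_4)=0$, in which the
action is generated by $\zeta=\sum w_iu_i\partial_i$ and
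$\zeta\varphi=w_0\varphi$. The weight of $\Om$ is $\sum w_i-w_0=dr_\Om\neq0$.

Suppose that $w_0=0$. The $\partial_i\varphi$ form a regular sequence, so
$\zeta\varphi=0$ implies $w_iu_i=\sum_kM_{ik}\partial_k\varphi$ with $M(u)$
antisymmetric. The linear part of this equation expresses ${\rm diag}(w_i)$ as
an antisymmetric matrix times the Hessian. Its trace vanishes, so $\Om$ has
weight zero, a contradiction.

Hence $w_0\neq0$ and $\varphi$ lies in its Jacobian ideal. By Saito's theorem
\cite{Saito}, it is a quasi-homogeneous polynomial $W_p$ with positive weights
in suitable coordinates. Since $p$ is terminal, $W_p$ also has $r_\Om>0$.

\newpar{The Matching}
Insert (\ref{A}) into (\ref{resII}), and use (\ref{h}),
$\str1=2\rho+m_1-n_-$ and $\kappa(\Gm)=1+\kappa_0+\kappa_1+\kappa_2$. The
result is
\begin{equation}\label{Aest}
2\Ac(W,\Gm)=\est(X)-1+m_1-\kappa_0-\kappa_2\ .
\end{equation}
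Apply this to $(W_p,1)$, for which $m_1=f_p$. It shows that $p$ contributes
$1+2\Ac(W_p,1)-f_p$ to the stringy Euler number, in place of the 1 it
contributes to $e(\Xt)$. By crepant invariance,
\[
\est(X)=e(\Xt)+\sum_p\big[2\Ac(W_p,1)-f_p\big]\ .
\]
From (\ref{dH}) and (\ref{betti}),
\[
e(\Xt)=1+2d_H-b_3-m_1+\kappa_0+\kappa_2\ .
\]
Substituting these two equations in (\ref{Aest}) gives (\ref{resIII}).

\newpar{The Central Charges}
The $U(1)$ R-symmetry is unbroken on the Higgs branch, so its gravitational
anomaly $24(c-a)$ can be evaluated there.\footnote{The $U(1)$ inherited at $p$
may differ from the superconformal $U(1)$ of $W_p$ by a symmetry that preserves
$\Om$. Such a symmetry acts through the flavor group or through $SU(2)_R$, and
has no gravitational anomaly.} By the first two inputs of subsection
\ref{s-res}, it is the right side of (\ref{resIII}). Therefore
$24(c-a)=\Ac(W,\Gm)$. Together with the sum rule for $2a-c$, this gives
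\begin{equation}\label{ac}
\boxed{\ \begin{aligned}
12\,c&=\frac{n_++\frac12n_-}{r_\Om}+2\rho+h\\
24\,a&=\frac{n_++\frac12n_-}{r_\Om}+5\rho+h+6\sum_j(D_j-1)
\end{aligned}\ }
\end{equation}
The Milnor number of the $\Gm=1$ formula is replaced by $n_++\frac12n_-$. When
$n_-\neq0$, this is neither the Witten index nor the number of ground states.

\section{Fixed Points of 4D $N=2$ Theories}\label{s-ex}

\subsection{SQCD and the $E_n$ Theories}

Let $\Gm\subset SU(2)$ act on $(z,w)$, and take
\[
W=uv+H(z,w)\ ,
\]
with $H$ an invariant binary form of degree $k$ with distinct roots. Then
$r_\Om=2/k$. The SQCD singularities of \cite{Pelc} have $\Gm=\ZZ_k$.

An invariant polynomial of degree $q\le k-2$ gives a parameter with
$D=\frac12(k-q)$. Each class $g\neq1$ has $W_g=uv$ and gives one state with
$x=0$. Thus $n_-=h=0$.

Let $e^{\pm2\pi i\theta_g}$ be the eigenvalues of $g$, with
$0\le\theta_g\le\frac12$. The element $gJ^{-s}$ fixes $u,v$ for even $s$ and
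reverses their signs for odd $s$. In both cases (\ref{types}) requires $z$ and
$w$ to be twisted, with
$\{\theta_g-\frac sk\}+\{-\theta_g-\frac sk\}=1-\frac{2s}k$. This holds exactly
when $\theta_g>s/k$. Hence
\begin{equation}
m_n=\#\Big\{[g]:\ \theta_g>\frac{n-1}k\Big\}\quad(n\ge2)\ ,\qquad
12c=\frac k2(2\rho+m_1)+2\rho\ .
\end{equation}

For the binary dihedral group of order $8N$, the non-zero $\theta_g$ are
$q/4N$ with $q=1,\ldots,2N$, and there are two more classes with
$\theta_g=\frac14$. For the binary polyhedral groups they are
\[
2T:\ \tfrac16,\tfrac16,\tfrac14,\tfrac13,\tfrac13,\tfrac12\ ;\qquad
2O:\ \tfrac18,\tfrac16,\tfrac14,\tfrac14,\tfrac13,\tfrac38,\tfrac12\ ;\qquad
2I:\ \tfrac1{10},\tfrac16,\tfrac15,\tfrac14,\tfrac3{10},\tfrac13,\tfrac25,\tfrac12\ .
\]
The results are as follows.\footnote{For odd $k$ there are $\frac12(k-1)$
Coulomb moduli. The same dimensions are listed in \cite{Pelc}, where their
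number is quoted as one less.}
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\Gm$ & $k$ & $D_j$ & $m_1,m_2,\ldots$ & $d_H$ & $12c$\\ \hline
$\ZZ_{2l}$ & $2l$ & $2,3,\ldots,l$ & $2l,\,2l-3,\,2l-5,\ldots,1$ & $l^2+1$ & $4l^2-2$\\
$\ZZ_k$ & odd & $\frac32,\frac52,\ldots,\frac k2$ & $k-1,\,k-3,\ldots,2$ & $\frac14(k^2-1)$ & $k^2-1$\\
bin.\ dihedral & $4N$ & $2,4,\ldots,2N$ & $2N+2,\ldots,N+3,\ N,\ldots,1$ & $2N^2+3N$ & $8N^2+6N$\\
$2T$ & 6 & 3 & $6,4,1$ & 11 & 26\\
$2O$ & 8 & 4 & $7,6,3,1$ & 17 & 38\\
$2I$ & 12 & 6 & $8,8,6,4,2,1$ & 29 & 62\\ \hline
\end{tabular}
\end{center}

\newpar{Comparison with Field Theory}
A conformal gauge theory with $n_v$ vector multiplets and $n_h$ hypermultiplets
has $12c=2n_v+n_h$. If the gauge group can be broken completely, then
$d_H=n_h-n_v$. The first row agrees with $SU(l)$ with $2l$ flavors, so the
winding operators supply the $l^2+1$ Higgs moduli that were missing in
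\cite{Pelc}. The second row agrees with the $D_2(SU(k))$ theory \cite{CDG}. The
third agrees with $USp(2N)$ with $2N+2$ flavors, where $n_v=N(2N+1)$ and
$n_h=4N(N+1)$. The last three agree with the $E_6,E_7,E_8$ theories
\cite{MN,AT}.

The agreement extends to the individual $m_n$. These theories have 3D mirrors
which are unitary quivers \cite{IS,HZ,BTX}. In every row, $m_n$ is the number
of Casimirs of degree $n$ of the mirror gauge group. For example, the affine
$E_8$ quiver has ranks $1,2,3,4,5,6,4,2,3$. After the diagonal $U(1)$ is
removed, it has $8,8,6,4,2,1$ Casimirs of degrees $1,\ldots,6$.

\subsection{Other Orbifolds}

\newpar{Coulomb Moduli from Twisted Sectors}
Take $W=uv+z^{2l}+w^{2l}$ with $l\ge3$ odd. Extend $\ZZ_{2l}$ to a dihedral
group by the simultaneous exchange $z\leftrightarrow w$, $u\leftrightarrow v$.

The $2l-1$ untwisted states survive. The rotations give $l-1$ states with
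$x=0$, since the form $du\wedge dv$ in the sector of the central rotation is
projected out. Each of the two classes of reflections gives $l-1$ states, with
$D=\frac l2,\frac l2-1,\ldots,2-\frac l2$. Thus $n_+=5l-4$, $\rho=2l-2$ and
$m_1=l$. For $1\le s<l$, the non-central rotations give $l-1-s$ winding
operators, and the central one gives another if $s$ is odd. Hence
\[
12c=5l^2-4\ ,\qquad d_H=\tfrac12(l^2+1)\ .
\]
These numbers, and the Coulomb spectrum, are those of the conformal $SU(l)$
gauge theory with $l$ flavors and two copies of $D_2(SU(l))$.

\newpar{Fermionic Ground States}
Take $W=z_1^2+z_2^3+z_3^3+z_4^3$, with $\ZZ_3$ multiplying $z_2,z_3,z_4$ by a
common phase. Here $r_\Om=\frac12$ and $n_+=n_-=h=2$, and there is one Coulomb
modulus, with $D=2$. We find $12c=10$, $24a=19$ and $d_H=2$. These are the
values for $N=4$ $SU(2)$ Yang-Mills theory with one additional free
hypermultiplet. This example tests the terms $\frac12n_-$ and
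$\frac12\kappa_1$.

\subsection{Hypersurfaces in Flat Space}

For $\Gm=1$ and integer $s$, the combination $\age\gm+sr_\Om$ in (\ref{types})
is simply $\sum_i\lceil sr_i\rceil-s$.

\newpar{An Example with Residual Points}
For $W=z_1^2+z_2^3+z_3^7+z_4^7$ one has $r_\Om=\frac5{42}$. The 72 charges are
$x=\pm\frac16+\frac q7$, with multiplicity $6-|q|$ for $|q|\le5$. This gives
$\rho=36$, $\sum|x|=\frac{472}{21}$ and $\Ac=\frac{12}5$. There is a single
winding operator, at $s=5$, so $d_H=1$.

On the geometric side, the blow-up with weights $(3,2,1,1)$ is
$z_1^2+z_2^3+t(z_3^7+z_4^7)=0$. It has $b_3=0$ and seven singular points of type
$(A_1,A_2)$, each with $\Ac=\frac15$. Indeed, $\frac{12}5=1+\frac75$.

\newpar{Kleinian Higgs Branches}
Wang, Yan and Yang \cite{WYY} proposed that three hypersurfaces, with weights
\[
\big(\tfrac13,\tfrac14,\tfrac38,\tfrac5{16}\big)\ ,\qquad
\big(\tfrac12,\tfrac15,\tfrac4{15},\tfrac{11}{45}\big)\ ,\qquad
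\big(\tfrac12,\tfrac13,\tfrac17,\tfrac6{35}\big)\ ,
\]
have the Higgs branches $\CC^2/2T$, $\CC^2/2O$ and $\CC^2/2I$. Each has exactly
one winding operator, with $n=3,4,6$ respectively. These are the $SU(2)_R$
spins of the lowest invariants of the three groups, whose degrees are 6, 8 and
12. This is an independent check of their proposal.

\section{Summary}\label{s-sum}

The non-critical string (\ref{vac}) was compared with the resolution of
$X=\{W=0\}/\Gm$. For every such singularity, the following statements were
proved.
\begin{itemize}
\item The number $d_H$ of localized K\"ahler moduli is the number of marginal
winding operators (\ref{wind}) with $n\ge1$, plus $\frac12\kappa_1$.
\item The stringy Euler number of $X$ is determined by the RR charges of
$LG_W/\Gm$ and by the number of conjugacy classes of $\Gm$.
\item The anomaly (\ref{A}), computed from deformations, equals the anomaly
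computed on the resolution, including that of the residual points. For $\Gm=1$
this answers the question raised in \cite{CSW0}.
\end{itemize}
With the dictionary of subsection \ref{s-res}, these statements give $d_H$, $a$
and $c$ for the whole class of SCFTs, without constructing a resolution. They
also test the duality of \cite{GKP,Pelc} in the hypermultiplet sector.

Some questions remain open. The $\frac12\kappa_1$ additional hypermultiplets
are not represented by operators of the form (\ref{wind}). The $\ZZ_3$ example
suggests that they are free. The relation between the individual numbers $m_n$
and the Higgs branch chiral ring was only observed in examples. If it is
general, it gives the gauge ranks of a unitary 3D mirror directly from $W$ and
$\Gm$.

\end{document}
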